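# Symmetry Breaking Operators in Indefinite Signature – Arbitrary Vector Bundles and Integration over Light Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p,q\ge1$ and $p+q\ge4$. We classify all conformally covariant operators, differential or not, from an irreducible homogeneous vector bundle on the conformal compactification of $\mathbb R^{p,q}$ to such a bundle on a non-degenerate hyperplane. The classification covers all tensor and spinor bundles and all parameters, and the multiplicities are at most three. In contrast to Riemannian signature, there are non-local operators between bundles whose fibres are not related by restriction. They are supported on light cones, and we obtain them from the cohomology of the complex null cone.

*Key words:* symmetry breaking operators; degenerate principal series; translation principle; Bott–Borel–Weil theorem

## 1 Introduction

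A *symmetry breaking operator* is an $H$-intertwining operator from a representation of a reductive group $G$ to a representation of a subgroup $H$. Kobayashi's program [Kob15] asks for the construction and classification of these operators. The basic example is the pair of conformal groups of a flat space and a hyperplane.

In Riemannian signature, Kobayashi–Speh [KS15] treated the scalar case, building on Juhl's differential operators [Juh09]. Frahm–Ørsted [FØ19] introduced a translation principle for distribution kernels and classified the operators between spinors. Differential forms were treated in [FJS20, KKP16, KS18]; see [PV25] for further bundles on $S^3$. For arbitrary fibres $V$ and $W$, Kobayashi–Speh [KS18] proved a *localness theorem*: if $W$ does not occur in $V$, then every symmetry breaking operator is differential.

In indefinite signature $G$ has higher rank, the representations are degenerate principal series, and the kernels are singular along light cones. Kobayashi–Leontiev [KL17] treated the spherical scalar case. Differential operators on densities, spinors and forms were studied in [KØSS15, KKP18], and the stability of multiplicities under translation in [Kob26]. We know of no classification of the non-local operators between vector bundles, even for spinors on Minkowski space.

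This paper gives the classification for all bundles. The main new tool is a cohomological form of the translation principle. The defining representation of $G$ provides two scalar multipliers $a$ and $b$, so the kernels for all integral shifts of the parameters form a $\mathbb C[a,b]$-module. Away from the closed orbit, we express this module through a cohomological functor that can be computed by the theorems of Bott and Kostant. Classes of degree one and two account for the additional kernels on light cones.

### 1.1 The setting

Let $n=p+q\ge4$ with $p,q\ge1$, and let $G\supset H$ be the spin covers of $\mathrm{SO}(p+1,q+1)\supset\mathrm{SO}(p,q+1)$. Let $P=ZMN$ and $P_H=ZM_HN_H$ be the stabilizers of a common null line. The groups $M$ and $M_H$ cover $\mathrm{SO}(p,q)$ and $\mathrm{SO}(p-1,q)$, and $Z=\{z\in\mathbb C^\times:z^2\in\mathbb R\}$ acts on the null line by $t=z^2$. For $\mu\in\frac12\mathbb Z$ we write $t^\mu=z^{2\mu}$.

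Let $V$ and $W$ be irreducible algebraic representations of $\mathrm{Spin}(n,\mathbb C)$ and $\mathrm{Spin}(n-1,\mathbb C)$, with highest weights $(v_i)$ and $(w_j)$. Put
$$\ell_i=v_i+\tfrac n2-i,\qquad k_j=w_j+\tfrac{n-1}2-j,\qquad r=\dim\operatorname{Hom}_{M_H}(V,W)\in\{0,1\}.$$
Let $\chi,\psi$ be characters of $Z$ equal to $t^\lambda,t^\nu$ for $z>0$. We consider the smooth normalized inductions
$$I(V,\chi)=\operatorname{Ind}_P^G(\chi\otimes V),\qquad J(W,\psi)=\operatorname{Ind}_{P_H}^H(\psi\otimes W).$$
The central element $-1$ must act by the same sign on $V,W,\chi,\psi$, and we assume this. The pair $(\chi,\psi)$ is then equivalent to a pair of characters of $\mathbb R^\times$:
$$\alpha=\chi\psi|t|^{-\frac12}=|t|^s\operatorname{sgn}^\delta,\qquad \beta=\psi^{-1}|t|^{-\frac{n-1}2}t^{-v_1}=|t|^u\operatorname{sgn}^\varepsilon .$$
Here $\delta,\varepsilon\in\{0,1\}$, $s=\lambda+\nu-\frac12$ and $u=-\nu-\ell_1-\frac12$. We also put $d=\nu-\lambda-\frac12$ and use the following terms.

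- The character $\alpha$ is *polar* if $s+\delta$ is an odd integer, and likewise for $\beta$.
- The parameters are *resonant* if $d\in\mathbb N$ and $d+\delta+2v_1$ is even.
- The pair $(V,\lambda)$ has *position $i$* for an irreducible finite-dimensional $\mathfrak g$-module $F$ if it occurs in degree $i$ of the Bernstein–Gelfand–Gelfand (BGG) resolution of $F$. For $F=\mathbb C$ these are the $i$-forms. Positions of $(W,\nu)$ for $\mathfrak h$-modules $F'$ are defined in the same way.
- The parameters have *type $(i,j)$* if $(V,\lambda)$ has position $i$ for $F$, $(W,\nu)$ has position $j$ for $F'$, and $F'\subset F|_{\mathfrak h}$.

Positions and types are explicit interlacing conditions (see Section 2.3). Writing $[\,\cdot\,]\in\{0,1\}$ for the truth value of a statement, we set
$$\gamma_j=[(W,\nu)\text{ has position $j$ for some $F'$ with }V\subset F'|_{\mathfrak{so}(n,\mathbb C)}],$$
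$$\eta_k=[\text{the type is }(n-i,j)\text{ with }i\ge1,\ i+j=k].$$

### 1.2 Classification of symmetry breaking operators

**Theorem A** (see Section 5.1). *For $p\ge2$, the dimension of $\operatorname{Hom}_H(I(V,\chi),J(W,\psi))$ equals $r$ plus the number of the following conditions that hold.*

- **(I)** *The parameters are resonant and of type $(i,i+1)$ for some $i$.*
- **(II)** *The parameters are resonant, $r=1$, and at least one of the following holds: $u+\varepsilon+q$ is an odd integer; the type is $(i,i)$ with $i\ge1$; the type is $(0,0)$ and $q$ is even.*
- **(III)** *$\beta$ is polar, $\gamma_1=1$, and either $q$ is even or* (I) *fails.*
- **(IV)** *$\alpha$ and $\beta$ are polar, and the type is $(n-1,0)$, $(n-1,1)$ or $(n-2,0)$.*

*For $p=1$ the same holds with* (IV) *replaced by*

- **(IV′)** *$\alpha$ and $\beta$ are polar, $r=1$, and $s,u<0$,*

*except that, when* (IV′) *holds,* (II) *means that the parameters are resonant and of type $(i,i)$ for some $i$.*

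*The dimension is at most $3$, and this value occurs in every signature.*

The proof constructs a basis in each case. Conditions (III) and (IV) have no Riemannian counterpart, and they show exactly how the localness theorem fails.

**Corollary B.** *Let $r=0$. A non-differential symmetry breaking operator exists precisely in the following two cases.*

1. *Condition* (III) *holds. Then $k_1>\ell_1>-\nu>\ell_2>k_2>\ell_3>\cdots$, and the kernel is supported on a light cone of $G/P$. These operators occur in families with a free complex parameter $\lambda$.*
2. *We have $p\ge2$, $\alpha$ and $\beta$ are polar, and the type is $(n-2,0)$. Then $\ell_1>-\nu>|\ell_2|>k_1>\lambda>k_2>\cdots$, and the kernel is supported on a light cone of $H/P_H$.*

The next statement is the analogue in indefinite signature of [FØ19, Theorem D].

**Corollary C** (see Section 5.3). *Let $V,W$ be both trivial or both fundamental spin representations. The multiplicity is $2$ in the following cases and $1$ otherwise:*

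1. *the parameters are resonant and $u+\varepsilon+q$ is an odd integer;*
2. *the parameters are resonant, $q$ is even and $u\in\mathbb N$;*
3. *$p=1$, $\alpha$ and $\beta$ are polar, and $s,u<0$.*

### 1.3 Bundles twisted by the time orientation

Let $\kappa$ be the non-trivial character of $G/G_0$. Every irreducible finite-dimensional representation of $M$ is of the form $V$ or $V\otimes\kappa$, and $I(V\otimes\kappa,\chi)\simeq I(V,\chi\operatorname{sgn})\otimes\kappa$. For $p=1$, $\kappa$ is trivial on $M_H$. The following result therefore completes the classification for all irreducible homogeneous bundles.

**Theorem D** (see Section 5.2). *Let $p\ge2$ and $\alpha'=\alpha\operatorname{sgn}$. The dimension of $\operatorname{Hom}_H(I(V,\chi),J(W\otimes\kappa,\psi))$ is*
$$\begin{cases}r[u<0]+\gamma_1+[\alpha'\text{ polar}]\,\eta_2,&\text{if $q=1$ and $\beta$ is polar},\\ r[s,u<0]-\eta_1+\gamma_1[\lambda<k_1]+\eta_2,&\text{if $p=2$ and $\alpha',\beta$ are polar},\\ 0,&\text{otherwise.}\end{cases}$$

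### 1.4 Relation to conformal geometry

The spaces $X=G/P$ and $Y=H/P_H$ are the conformal compactifications of $\mathbb R^{p,q}$ and $\mathbb R^{p-1,q}$. Up to orientation twists, the simplest operator in Corollary B(2) sends an $(n-2)$-form $\omega$ on $X$ to the function
$$y\mapsto\int_{C_y\cap Y}\omega,$$
where $C_y$ is the light cone of $y\in Y$. The simplest family in Corollary B(1) integrates a density against a power of the defining function of $Y$ times the sign of the defining function of $C_y$, and then takes the exterior derivative in $y$.

### 1.5 Structure of the paper

As in [KS15, KS18], we separate the differential operators from the restrictions of kernels to the complement of the closed orbit. Section 2 contains preliminaries. Section 3 computes the kernels on this complement; the combination of the theorems of Bott and Kostant is familiar from the Penrose transform [BE89]. Section 4 supplies the facts we need about differential operators and residues. Section 5 decides which kernels extend across the closed orbit.

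**Notation.** $\mathbb N=\{0,1,\dots\}$ and $m=\lfloor n/2\rfloor$. The last term of an interlacing chain is taken in absolute value. The symbol $\doteq$ means equality up to a nowhere vanishing holomorphic factor.

## 2 Preliminaries

### 2.1 The null cone

Let $E=\mathbb R^n$ carry a diagonal form $Q(x)=Q'(x')+x_n^2$ of signature $(p,q)$, and put $e=e_n$. Give $\mathbb Ry\oplus E\oplus\mathbb Ry^*$ the quadratic form
$$cy+x+by^*\mapsto Q(x)-bc.$$
Then $G$ is the preimage of its special orthogonal group in $\mathrm{Spin}(n+2,\mathbb C)$, the group $H$ fixes $e$, and $P$ fixes $\mathbb Ry$. The non-zero null vectors form $\Xi=G/MN$, and $X=\Xi/\mathbb R^\times$.

Put $a=x_n$ and $L=M_HN_H$. The function $a$ is $H$-invariant, and $b$ is $MN$-invariant. On the open Bruhat cell $\overline n_xy=y+x+Q(x)y^*$ we have $(a,b)=(x_n,Q(x))$. The abelian algebra $\mathfrak n$ equals $\mathfrak n_H\oplus\mathbb RT$, where $T$ commutes with $M_H$ and acts on functions of $(a,b)$ by $b\,\partial_a$.

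Let $U=\Xi\setminus\mathbb R^\times y$. For $\xi\in U$ the vectors $y,e,\xi$ are linearly independent, so $(a,b):U\to\mathbb R^2$ is a submersion.

### 2.2 Distribution kernels

By [KS15, Proposition 3.2], symmetry breaking operators correspond to the space $\mathcal K$ of $\operatorname{Hom}(V,W)$-valued distributions on $G$ with
$$K(lz'gzh)=(\beta t^{v_1})(z')^{-1}(\alpha\beta t^{v_1})(z)\;l\,K(g)\,h\tag{2.1}$$
for $l\in L$, $h\in MN$ and $z,z'\in Z$. We view $K$ as a section of an algebraic vector bundle $\mathcal E$ on $\Xi$. Let $\mathcal K^\circ$ be the corresponding space on $U$. The kernel $\mathcal K_0$ of the restriction map $\mathcal K\to\mathcal K^\circ$ consists of the differential operators.

Suppose $r=1$, and fix a non-zero $M_H$-map $\mathrm{pr}:V\to W$. Let $w$ lift the isometry that exchanges $y,y^*$ and acts on $E$ by the reflection $\rho_e$ in $e^\perp$. The formula
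$$\Phi(n'wzh)=t^{v_1}\,\mathrm{pr}\circ h\qquad(n'\in N,\ z\in Z,\ h\in MN)$$
extends to a regular function on $G_{\mathbb C}$, since it is a matrix coefficient of the representation of highest weight $(v_1,v_1,v_2,\dots)$. This is the multiplier of [FØ19, Section 3.3]. On the open cell, $\Phi=Q^{v_1}\,\mathrm{pr}\circ(\rho_e\rho_x)$, with $\rho_e\rho_x$ lifted to the spin group.

The distribution $\widetilde\alpha=\alpha/\Gamma(\frac{s+1+\delta}2)$ on $\mathbb R$ is entire in $s$ and spans the homogeneous distributions of character $\alpha$. It is supported at $0$ exactly when $\alpha$ is polar and $s<0$. We obtain an entire family
$$K_{\alpha,\beta}=\widetilde\alpha(a)\widetilde\beta(b)\Phi\in\mathcal K^\circ .$$

### 2.3 Positions and covariant operators

Position $i$ means that $V\otimes t^{\lambda+n/2}\subset H_i(\mathfrak n,F)$. Let $(f_1,\dots,f_{m+1})$ be the $\rho$-shifted highest weight of $F$. By Kostant's theorem [Kos61], the value $\lambda_i$ of $\lambda$ at position $i$ is given by
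$$\lambda_i=-f_{i+1},\qquad\lambda_{n-i}=f_{i+1}\qquad(i<n/2).$$
For even $n$, position $m$ has two components, with $\lambda_m=\pm f_{m+1}$. In each case $\ell$ arises from $f$ by deleting the entry $\pm\lambda$, up to the sign of the last entry, which plays no role below.

We have $F'\subset F$ exactly when $f_1>f_1'>f_2>f_2'>\cdots$ with consecutive differences in $\frac12+\mathbb Z$. In that case $\lambda_j<\nu_j<\lambda_{j+1}$. Likewise $r=1$ means $\ell_1>k_1>\ell_2>\cdots$. We call $\lambda$ *integral* if $\lambda\in\ell_1+\mathbb Z$.

**Theorem 2.1** ([BC85], see also [ES97]). *In dimension $n\ge3$, the covariant differential operators $(V,\lambda)\to(V',\lambda')$ of positive order are the following. Each is unique up to a scalar and has order $\lambda'-\lambda$.*

1. *The BGG operators from position $i$ to position $i+1$.*
2. *For even $n$ and integral $\lambda<0$ with $\lambda\le-|\ell_m|$, an operator with $\lambda'=-\lambda$ which changes only the sign of $\ell_m$.*
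3. *For odd $n$ and $\lambda<0$ in $\ell_1+\frac12+\mathbb Z$, an operator with $\lambda'=-\lambda$ and $V'=V$.*

### 2.4 Extension across the closed orbit

On $E\setminus\{0\}$, an element of $\mathcal K^\circ$ is homogeneous of degree $-n-d$ and has parity $\delta+2v_1$. For $d\in\mathbb N$, the *residue* of a distribution $K$ of this degree is
$$\langle\operatorname{res}K,\varphi\rangle=\int_{S^{n-1}}K\varphi_d,$$
where $\varphi_d$ is the Taylor term of degree $d$.

We use the following facts from [Hör90, Section 3.2]. A homogeneous extension to $E$ exists exactly when $d\notin\mathbb N$ or $\operatorname{res}K=0$. A holomorphic family with local coordinate $d$ extends meromorphically to $E$, with at most simple poles, and its residue in $d$ is a non-zero multiple of $\operatorname{res}K$. In particular, for such families $\operatorname{res}$ commutes with $a$, $b$ and the Lie algebra action.

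**Lemma 2.2.** *For non-resonant parameters, $\mathcal K\simeq\mathcal K^\circ$. For resonant parameters, $K\in\mathcal K^\circ$ extends to an element of $\mathcal K$ only if $\operatorname{res}K=0$. The converse holds if $K$ belongs to a holomorphic family of solutions of* (2.1) *on $U$ with local coordinate $d$.*

*Proof.* In the non-resonant case, $K$ has a unique extension of the same degree and parity. By uniqueness it is $M_H$-equivariant. Its derivatives along $\mathfrak n_H$ are supported at $0$, with degree $-n-(d-1)$ and the opposite parity, so they vanish. In the resonant case necessity was stated above. If the residue vanishes, the extended family is holomorphic and satisfies (2.1) by continuity. ∎

## 3 Kernels away from the closed orbit

### 3.1 Reduction to modules over a polynomial ring

Put $A=\mathbb C[a]$, $A^*=\mathbb C[a^{\pm1}]$ and $\bar A=A^*/A$. Define $B,B^*,\bar B$ in the same way using $b$. Juxtaposition denotes the tensor product over $\mathbb C$.

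Let $D_\alpha$ be the span of the homogeneous distributions on $\mathbb R$ with characters in $\alpha t^{\mathbb Z}$. If $\alpha$ is not polar, then $D_\alpha\simeq A^*$ up to a shift of degrees. If $\alpha$ is polar, then
$$D_\alpha\simeq A\oplus\bar A,$$
the summands being $\operatorname{sgn}(a)\mathbb C[a]$ and the distributions supported at $0$.

Near $\mathbb C^\times y$, the cone $\Xi_{\mathbb C}$ has coordinate ring $\mathbb C[c^{\pm1},x]$. This ring is free over $\mathbb C[c^{\pm1},a,b,x_1,\dots,x_{n-2}]$ with basis $1,x_{n-1}$. Hence $(a,b):\Xi_{\mathbb C}\to\mathbb C^2$ is flat. Moreover, for every $AB$-module $D$, the sequence $x_1,x_2$ is regular on $\mathcal E\otimes_{AB}D$ in this chart, because $n\ge4$. This sheaf therefore has the same sections on $U_{\mathbb C}$ as on $\Xi_{\mathbb C}$.

For bigraded $D$, consider the equivariant cohomology of quasi-coherent sheaves
$$H^k_{L_{\mathbb C}}(\Xi_{\mathbb C},\mathcal E\otimes_{AB}D).$$
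Let $H^k(D)$ be its component with the left and right $Z$-degrees prescribed by (2.1), and let $h^k(D)$ be the dimension of this component. By flatness, short exact sequences of modules give long exact sequences.

**Lemma 3.1.** *We have $\mathcal K^\circ\simeq H^0(D_\alpha D_\beta)$, unless $p=1$ and both characters are polar. In that case $\mathcal K^\circ\simeq H^0(AB\oplus A^*\bar B\oplus\bar AB^*)$.*

*Proof.* By Witt's theorem, $L$ is transitive on the non-empty fibres of $(a,b)$ in $U$. The determinant can be corrected by a reflection, since $\{y,e,\xi\}^\perp$ has dimension $n-1\ge3$ and a radical of dimension at most $2$. The same holds over $\mathbb C$. Modulo $\pm1$, the complex stabilizers are extensions of $\mathrm{SO}(n-1)$, $\mathrm{SO}(n-2)$ or $\mathrm{SO}(n-3)$ by unipotent groups, so they are connected.

Let $p\ge2$. Choose null vectors $f,f^*$ in $\{x_n=0\}$ with $Q'(f+f^*)=1$. Then
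$$\sigma(a,b)=f-a^2f^*+ae+by^*$$
is a polynomial section of $(a,b)$, and the action map $L\times\mathbb R^2\to U$ is a surjective submersion. Its complexification is smooth and surjective, and the stabilizers along $\sigma$ form a smooth group scheme $\mathcal L$.

By descent along these maps, both
$$\mathcal D'(U,\mathcal E)^L\quad\text{and}\quad\Gamma(U_{\mathbb C},\mathcal E\otimes_{AB}\mathcal D'(\mathbb R^2))^{L_{\mathbb C}}$$
are subspaces of $\sigma^*\mathcal E\otimes_{AB}\mathcal D'(\mathbb R^2)$. The first consists of the invariants of $\mathcal L(\mathbb R)$, and the second of the algebraic invariants of $\mathcal L$. Algebraic invariance implies real invariance, which implies invariance under the Lie algebra of $\mathcal L$. The latter implies algebraic invariance, since $\mathcal L/\{\pm1\}$ is smooth with connected fibres in characteristic zero. The two spaces thus coincide.

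The group $Z\times Z$ preserves $\sigma$ up to $L$:
$$tz'\sigma(a,b)=m_t\,\sigma(ta,tb/t'),\tag{3.1}$$
where $m_t$ scales $f,f^*$ by $t,t^{-1}$. Hence $\sigma^*\mathcal E$ is a free bigraded $AB$-module. In a homogeneous basis, (2.1) says that the coefficients lie in the appropriate components of $D_\alpha D_\beta$. This proves the lemma for $p\ge2$.

For $p=1$ the image of $U$ is $\mathbb R^2\setminus\{0\}$. Over $a\ne0$ we use the section $a(f+e)+by^*$ with $Q'(f)=-1$, and over $b\ne0$ the section $(a^2/b)y+ae+by^*$. The same argument gives $\mathcal K^\circ=H^0(D)$, where $D$ is the fibre product of $A^*D_\beta$ and $D_\alpha B^*$ over $A^*B^*$. This is the stated module. ∎

### 3.2 Cohomology of the null cone

**Proposition 3.2.** *Let $s,u\in\mathbb Z$.*

1. *For a graded $A$-module $D$, we have $h^0(DB^*)=r\dim D_s$ and $h^k(DB^*)=0$ for $k>0$.*
2. *We have $h^k(A^*B)=\gamma_k$.*
3. *We have $h^k(AB)=[\text{type }(n,k)]+\eta_k$, and the kernel of $H^k(AB)\to H^k(A^*B)$ has dimension $\eta_k$.*

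After a shift of degrees, (1) holds for all $s,u$ and (2) holds for all $s$.

*Proof.* We use the spectral sequence with terms $H^j(\mathfrak n_H,H^i(\Xi_{\mathbb C},\cdot))^{M_H}$.

1. The set $\{b\ne0\}$ is $\mathbb C\times\mathbb C^\times\times(L/M_H)_{\mathbb C}$, and $M_H$ is reductive.

2. The set $\{a=1\}$ is the affine variety $H_{\mathbb C}/\mathrm{Spin}(n,\mathbb C)$. By Frobenius reciprocity, the sections of $\mathcal E$ on it are $\bigoplus_{F'\supset V}F'^*\otimes W$. Their cohomology is $\bigoplus_{F'\supset V}\operatorname{Hom}_{M_H}(H_k(\mathfrak n_H,F'),W)$. The left degree selects the pairs $(W,\nu)$ of position $k$.

3. By Bott's theorem [Bot57], the component of $H^i(\Xi_{\mathbb C},\mathcal E)$ of the prescribed right degree is $F^*\otimes W$ if $(V,\lambda)$ has position $n-i$ for $F$, and is zero otherwise. Decomposing $F$ under $\mathfrak h$, we find that the term $(i,j)$ of the spectral sequence has dimension $[\text{type }(n-i,j)]$. At most one term is non-zero.

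If $i=0$, restriction to $\{a\ne0\}$ is a split injection of $H_{\mathbb C}$-modules, so it is injective on cohomology. If $i>0$, it is a morphism between semisimple modules placed in different degrees, so it vanishes in the derived category. ∎

Note that $\gamma_0=r[u\in\mathbb N]$ and, for integers $s,u$, that $[\text{type }(n,0)]=r[s,u\ge0]$. The sequences $0\to B\to B^*\to\bar B\to0$ and $0\to A\to A^*\to\bar A\to0$ give
$$h^0(DB)+h^0(D\bar B)=r\dim D_s+h^1(DB),\tag{3.2}$$
$$h^k(\bar AB)=\gamma_k-[\text{type }(n,k)]+\eta_{k+1}.\tag{3.3}$$

### 3.3 The space $\mathcal K^\circ$

**Theorem 3.3.** *We have*
$$\dim\mathcal K^\circ=r+[\beta\text{ polar}]\,\gamma_1+[\alpha,\beta\text{ polar}]\cdot\begin{cases}\eta_1+\eta_2,&p\ge2,\\ r[s,u<0],&p=1.\end{cases}$$
*For $r=1$, the kernel $K_{\alpha,\beta}$ vanishes exactly when both characters are polar and either $p\ge2$ and $\eta_1=1$, or $p=1$ and $s,u<0$. In these cases $\partial_sK_{\alpha,\beta}$ and $\partial_uK_{\alpha,\beta}$ form a basis.*

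*Proof.* If $\beta$ is not polar, apply Proposition 3.2(1). If it is polar, (3.2) gives $h^0(D_\alpha D_\beta)=r+h^1(D_\alpha B)$. The last term is $\gamma_1$ for non-polar $\alpha$. For polar $\alpha$ it is
$$h^1(AB)+h^1(\bar AB)=\gamma_1+\eta_1+\eta_2.$$
In the exceptional case of Lemma 3.1, the three summands contribute $r[s,u\ge0]$, $r[u<0]+\gamma_1$ and $r[s<0]$. This proves the formula.

If $\widetilde\beta$ has full support, then $K_{\alpha,\beta}\ne0$ on $\{b\ne0\}$. Otherwise $u<0$, so $H^0(A^*B)=0$ and $H^0(A^*B^*)\to H^0(A^*\bar B)$ is injective. Hence $K_{\alpha,\beta}\ne0$ whenever $\widetilde\alpha$ has full support.

Suppose that both factors are supported at $0$. For $p=1$ their product vanishes on $U$. For $p\ge2$, the kernel is a non-zero multiple of the image of $a^sb^u\Phi$ in $H^0(\bar A\bar B)$. It vanishes exactly when $H^0(A^*B+AB^*)\ne0$. The sequence
$$0\to AB\to A^*B\oplus AB^*\to A^*B+AB^*\to0$$
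shows that this space has dimension $\eta_1$. Also, $\eta_1=1$ implies $s,u<0$.

At a zero of the family, both first derivatives satisfy (2.1). They are non-zero, and away from $\{a=b=0\}$ they are supported on $\{b=0\}$ and $\{a=0\}$ respectively. So they are independent. ∎

The kernels counted by $\eta_2$ are supported on $\{a=b=0\}$. They are preimages of the Bott–Kostant class under the connecting maps $H^0(\bar A\bar B)\to H^1(\bar AB)\to H^2(AB)$.

Next suppose that $\beta$ is polar and $\gamma_1=1$. Then $k_1>\ell_1$, so $r=\eta_1=\eta_2=0$. Let $(W',\nu')$ have position $0$ for the same $F'$. Then $W'\subset V$ and $\nu'=-k_1$. Let
$$\nabla:J(W',\psi t^{-h})\to J(W,\psi),\qquad h=\nu-\nu',$$
be the first BGG operator on $Y$. Write $K'=\widetilde{\alpha t^{-h}}(a)\,\widetilde{\beta t^h}(b)\,\Phi'$ for the kernel of Section 2.2 attached to $W'$. Its second exponent is $u'=u+h\ge0$.

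**Lemma 3.4.** *For every $\alpha$, the kernel $\nabla K'$ spans $\mathcal K^\circ$. It is supported on $\{b=0\}$.*

*Proof.* The operator $\nabla$ acts through $U(\mathfrak h)$ and so commutes with distributions in $a$. Thus $\nabla K'\doteq\widetilde{\alpha t^{-h}}(a)\Psi$, where
$$\Psi=\nabla\big(\operatorname{sgn}(b)\,b^{u'}\Phi'\big).$$
Since $r=0$, the kernel $\Psi$ is supported on $\{b=0\}$ and lies in $H^0(A\bar B)$ for $s=h$.

By exactness of the BGG resolution, a kernel killed by $\nabla$ is $\mathfrak h$-finite. It is then analytic on the open $H$-orbit $\{a\ne0\}$ in $X$. As $\operatorname{sgn}(b)b^{u'}\Phi'$ is not analytic there, $\Psi$ is non-zero on this orbit. This suffices if $\widetilde{\alpha t^{-h}}$ has full support.

Otherwise $s<h$, that is $\lambda<k_1$. Then $\nabla K'$ is a non-zero multiple of the image of $a^{s-h}\Psi$ under $H^0(A^*\bar B)\to H^0(\bar A\bar B)$. This map is injective, because $h^0(A\bar B)=h^1(AB)=[\text{type }(n,1)]=0$. ∎

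## 4 Differential operators and residues

In this section $d\in\mathbb N$ and $\nu=\lambda+d+\frac12$. Let $\mathcal D_d$ be the space of distributions supported at $0\in E$ which satisfy the infinitesimal form of (2.1). For resonant parameters it equals $\mathcal K_0$. It does not depend on the signature.

### 4.1 Two upper bounds

Let $\mathcal O$ be the ring of germs of holomorphic functions at $\lambda$. Let $\mathcal P=\mathcal O\otimes\mathbb C[E]\otimes V$ be the graded module of polynomial sections with variable parameter, and put
$$\mathcal F_d=\operatorname{Hom}_{M_H}(W,\mathcal P_d/\mathfrak n_H\mathcal P_{d-1}).$$
The special fibre of $\mathcal F_d$ is dual to $\mathcal D_d$. Let $g_d$ count the operators $(V,\lambda)\to(V',\lambda+d)$ of Theorem 2.1 with $W\subset V'$.

The cokernel of $T:\mathcal F_{d-1}\to\mathcal F_d$ is the $W$-part of $H_0(\mathfrak n,\mathcal P)_d$. Comparing Casimir eigenvalues shows that its $V'$-component is killed by
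$$(\lambda+d)^2+|\ell'|^2-\lambda^2-|\ell|^2.$$
For $d\ge1$ this is a polynomial of degree one in $\lambda$, so the cokernel has length $g_d$. For generic $\lambda$, the same argument and a dimension count give $\mathcal P=U(\mathfrak n)\otimes V$. Thus $\mathcal F_d$ has rank $r$.

If $r=1$, there is therefore a unique meromorphic family $C_d\in\mathcal D_d$ with $T^dC_d=C_0$, where $C_0$ is evaluation at $0$ followed by $\mathrm{pr}$. Let $\pi_d$ be its pole order at $\lambda$, and put $\pi_d=0$ if $r=0$. Since $TC_d=C_{d-1}$, the sequence $\pi_d$ is non-decreasing.

Let $\tau_d$ be the length of the torsion of $\mathcal F_d$. Then $\mathcal F_d/T^d\mathcal F_0$ has length $\pi_d+\tau_d$. Hence $\pi_0=\tau_0=0$ and
$$\pi_d+\tau_d\le\pi_{d-1}+\tau_{d-1}+g_d,\qquad r+[\tau_d>0]\le\dim\mathcal D_d\le r+\tau_d.\tag{4.1}$$

For a second bound, filter the distributions at $0$ by their order in $\partial_n$. As $\mathfrak h$-modules, the graded pieces are sums of the generalized Verma modules attached to $(W',\nu')$, with $W'\subset V$ and $\nu'\in\lambda+\frac12+\mathbb N$. Taking leading terms gives
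$$\dim\mathcal D_d\le r+\#\{\text{covariant operators }(W',\nu')\to(W,\nu)\text{ on }Y:\ W'\subset V,\ \lambda<\nu'<\nu\}.\tag{4.2}$$

### 4.2 The residue formula

Assume $r=1$, and let $\phi$ be the normalized trace of $\Phi$ on $W$, viewed on the open cell. It is a polynomial in $x_n$ and $Q$, independent of the real form. For Euclidean $Q$, the integral
$$c(\nu)=\int_{x_n=1}Q^{-\nu-\frac{n-1}2-v_1}\phi\,dx'$$
is Harish-Chandra's $C$-function of $\mathrm{Spin}(n,1)$ for the $K$-type $V$ and the $M$-type $W$. Indeed, $\rho_e\rho_x$ is the rotation by $2\arctan|x'|$ that occurs in the Iwasawa decomposition. The formula of Eguchi–Koizumi–Mamiuda [EKM99] reads
$$c(\lambda+\tfrac12)\doteq\Gamma(2\lambda+1)\,\Theta(\lambda),\qquad \Theta(\lambda)=\frac{\prod_{j,\pm}\Gamma(\lambda+\frac12\pm k_j)}{\Gamma(2\lambda+1)^{[n\text{ odd}]}\prod_{i,\pm}\Gamma(\lambda+1\pm\ell_i)}.\tag{4.3}$$

For resonant parameters, so that $s=2\lambda+d$, put
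$$K^\pm=\widetilde\alpha(a)(b\pm i0)^u\Phi,\qquad R_d(\lambda)=\operatorname{res}K^+\in\mathcal D_d.$$
The family $R_d$ is entire in $\lambda$.

**Lemma 4.1.** *We have*
$$R_d\doteq\Gamma\big(\tfrac{s+2-\delta}2\big)\Theta(\lambda)\,C_d,\tag{4.4}$$
$$a^{d-2j}b^jR_d\doteq\frac{c(\lambda+d-j+\frac12)}{\Gamma(\frac{s+1+\delta}2)}\,C_0\qquad(0\le2j\le d),\tag{4.5}$$
$$\operatorname{res}K_{\alpha,\beta}\doteq\omega(u)R_d,\qquad\omega(u)=\frac{\cos\frac\pi2(u-\varepsilon+q)}{\cos\frac\pi2(u-\varepsilon)\;\Gamma(\frac{u+1+\varepsilon}2)}.\tag{4.6}$$

*Proof.* Write $Q=|x_+|^2-|x_-|^2$ and $Q_\zeta=|x_+|^2+\zeta|x_-|^2$. For $s'+2u'=-n$ and $\zeta>0$, a linear change of variables gives
$$\int_{S^{n-1}}|x_n|^{s'}Q_\zeta^{u'}=\zeta^{-q/2}\int_{S^{n-1}}|x_n|^{s'}.$$
Continue in $\zeta$ and let $\zeta\to-1\pm i0$. The limit exists in distributions, since $x_n/|x_-|$ and $Q/|x_-|^2$ have independent differentials at their common zeros. Applying this to the monomials of $\phi$, we obtain for $d=0$
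$$\operatorname{res}\big(\alpha(a)(b\pm i0)^u\Phi\big)=2e^{\mp i\pi q/2}c(\lambda+\tfrac12)\,C_0.$$

Multiplication by $a^{d-2j}b^j$ reduces the general case to this one and gives (4.5). Since $\Phi$ is left $N$-invariant, $T^d$ also reduces to this case, with $\lambda$ unchanged and with the factor
$$s(s-1)\cdots(s-d+1)=\Gamma(s+1)/\Gamma(2\lambda+1).$$
The duplication formula now gives (4.4), and we also get $\operatorname{res}K^-=e^{i\pi q}R_d$. Finally, (4.6) follows from
$$2\cos\tfrac\pi2(u-\varepsilon)\,\beta(b)=\sum_\pm e^{\mp\frac{i\pi}2(u-\varepsilon)}(b\pm i0)^u.\qquad∎$$

### 4.3 Zeros of the residue

We still assume $r=1$. Call the components of $\mathbb R\setminus\{\pm k_j\}$ *gaps*, and put $\Lambda=\{\pm\ell_i\}$. Each gap not containing $0$ contains exactly one point of $\Lambda$. The gap containing $0$, if there is one, contains $\pm\ell_m$ for even $n$ and no point of $\Lambda$ for odd $n$.

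For integral $\lambda$, let $\lambda^+$ be the smallest point of $\Lambda$ above $\lambda$ in the gap of $\lambda$, if there is one. For odd $n$ and integral $\lambda\in(-|k_m|,0)$, put $\lambda^+=-\lambda$. In all other cases $\lambda^+$ is undefined. We need two more conditions.

- **(L)** Either $n$ is even and $\lambda<-|\ell_m|$ is integral, or $n$ is odd and $\lambda<0$ lies in $\ell_1+\frac12+\mathbb Z$.
- **(M)** $\lambda$ is integral and lies in $(-k_{m-1},-|\ell_m|)$ for even $n$, or in $(-\ell_m,-|k_m|)$ for odd $n$.

Under (M), let $\lambda^\flat<\lambda^\sharp$ be the two numbers $|\ell_m|$ and $-\lambda$.

**Lemma 4.2.**

1. *The operators counted by the numbers $g_d$ are: one with $\lambda'=\lambda^+$ if this is defined, one with $\lambda'=-\lambda$ under* (L), *and one with $\lambda'=\lambda^\flat$ under* (M).
2. *The type is $(i,i)$ for some $i$ exactly when $\lambda^+$ is defined, $\nu<\lambda^+$, and, if $n$ is even and $-|\ell_m|\le\lambda<0$, also $\nu>-\lambda$.*
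3. *The type is $(i,i+1)$ for some $i$ exactly when* (M) *holds and $\lambda^\flat<\nu<\lambda^\sharp$.*
4. *The order of $\Theta$ at $\lambda$ is $o(\lambda)=[\lambda^+\text{ defined}]+[\mathrm{(L)}]$.*

*Proof.* 1. A BGG operator with $|\lambda'|\ne|\lambda|$ replaces $\pm\lambda'$ in $\Lambda$ by $\pm\lambda$. It preserves interlacing with $W$ exactly when $\lambda$ and $\lambda'$ lie in the same gap. For even $n$ there are two such operators precisely under (M). The middle BGG operator for odd $n$ preserves $V$ and exists for integral $\lambda\in(-\ell_m,0)$; it gives $\lambda^+$ or $\lambda^\flat$. The operators in Theorem 2.1(2),(3) give (L), except that $\lambda=-|\ell_m|$ gives $\lambda^+$.

2, 3. Deleting one $f$ and one $f'$ from an interlacing chain leaves an interlacing chain exactly when the deleted entries are adjacent. This always holds for type $(i,i)$. For type $(i,i+1)$ it holds only when $i=\lfloor\frac{n-1}2\rfloor$. The stated inequalities are then $\lambda_j<\nu_j<\lambda_{j+1}$, for $j=i$ and $j=i+1$ respectively, with both values of $\lambda_m$ used for even $n$. Conversely, under these inequalities, inserting $|\lambda|$ and $|\nu|$ into the chain of $V,W$ gives an interlacing chain of the stated type.

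4. For integral $\lambda$, formula (4.3) gives
$$o(\lambda)=\#\{\pm\ell_i>\lambda\}-\#\{\pm k_j>\lambda\}+[n\text{ odd},\ \lambda<0],$$
counted with multiplicity. By interlacing this is the stated number. For non-integral $\lambda$, only $\Gamma(2\lambda+1)$ can contribute. ∎

**Proposition 4.3.** *The family $R_d$ has a simple zero at $\lambda$ if the type is $(i,i)$ for some $i$, and does not vanish otherwise. Moreover,*
$$\pi_d=[\lambda^+\text{ defined},\ \lambda^+<\nu]+[\mathrm{(L)},\ -\lambda<\nu].\tag{4.7}$$

*Proof.* Denote the right side of (4.7) by $\pi'_d$. The scalar factor in (4.4) has order
$$o(\lambda)-[\lambda\in v_1+\mathbb Z,\ \nu<-\lambda]=\pi_d'+[\text{type }(i,i)],$$
by Lemma 4.2(2),(4). Hence
$$0\le\operatorname{ord}R_d=\pi'_d-\pi_d+[\text{type }(i,i)],$$
and it suffices to prove (4.7).

For type $(i,i)$, no operator in Lemma 4.2(1) has order at most $d$. So $\pi_d=0$ by (4.1). Thus $\pi_d\le\pi'_d$ in all cases.

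Since $\pi_d$ is non-decreasing, it remains to show $R_d(\lambda)\ne0$ where $\pi'_d$ jumps. This happens at $\lambda+d=\lambda^+$ and, under (L), at $\lambda+d=-\lambda$. With $\mu=\lambda+d-j$, the scalar in (4.5) has order
$$o(\mu)-[\mu<0]+[\alpha\text{ polar},\ s<0].\tag{4.8}$$

For even $n$, the character $\alpha$ is not polar and $o(\mu)=[\mu<0]$ for $\mu\in\Lambda$. At the first jump take $\mu=\lambda^+$. At the second take $\mu=|\ell_m|$, which lies in the permitted range $[0,-\lambda]$.

For odd $n$ take $j=0$. Then $o(\mu)=0$, and $s=\lambda+\mu$ is negative exactly when $\mu$ is. In that case $\alpha$ is polar.

So (4.8) is zero at every jump. ∎

### 4.4 Differential operators

For densities and forms the following count is contained in [Juh09, KKP16], and for spinors in [FØ19].

**Proposition 4.4.** *For all $V$ and $W$, we have $\dim\mathcal D_d=r+[\text{type }(i,i+1)\text{ for some }i]$.*

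*Proof.* **Step 1: the lower bound.** Suppose the type is $(i,i+1)$, and let $\nabla:(V,\lambda)\to(V',\lambda')$ be a BGG operator on $X$. Then $(V',\lambda';W,\nu)$ has type $(i+1,i+1)$. So $W\subset V'$, and the corresponding family $C'_{d'}$, with $d'<d$, is regular at $\lambda'$. The operator $C=C'_{d'}\circ\nabla$ lies in $\mathcal D_d$ and satisfies
$$T^{d'}C=C_0'\circ\nabla\ne0,\qquad T^{d'+1}C=0.$$
This suffices for $r=0$.

If $r=1$, then (M) holds. For even $n$ there are two choices of $\nabla$. The resulting operators are independent, since the two functionals $C_0'\circ\nabla$ are. For odd $n$ we have $\pi_d=0$ by (4.7), and $C_d$ is independent of $C$ because $T^dC_d\ne0$.

**Step 2: the upper bound for $r=1$.** By (4.1), (4.7) and Lemma 4.2(1),
$$\tau_d\le[\mathrm{(M)},\ \lambda^\flat<\nu].$$
It remains to show $\tau_d=0$ under (M) for $\nu>\lambda^\sharp$. All operators in Lemma 4.2(1) then have $\lambda'\le\lambda^\sharp$, so by (4.1) it suffices to treat $\nu=\lambda^\sharp+\frac12$.

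We use (4.2) and Theorem 2.1 for $Y$. An operator with $\nu'=-\nu$ is excluded because $-\nu<\lambda$. The only other possibility is that $n$ is odd and the last entry of $W'$ is $\pm\nu$. Since $\nu>\ell_m$, such a $W'$ does not occur in $V$. Hence $\dim\mathcal D_d=1$ and $\tau_d=0$.

**Step 3: the upper bound for $r=0$.** Suppose $\mathcal D_d\ne0$. By (4.1) and (4.2), there are covariant operators $V\to V'$ and $W'\to W$ with $W\subset V'$ and $W'\subset V$. As $W\not\subset V$, both are BGG operators changing the absolute value of exactly one entry.

The first operator is unique, since at position $m-1$ for even $n$ the inclusion $W\subset V'$ would imply $W\subset V$. Thus $\dim\mathcal D_d=1$ by (4.1). Let this operator start at position $i$ and change the $h$-th entry.

If the entry increases, then $i=h-1$, and the three interlacing conditions force
$$\ell'_h>|k_h|>\ell_h>|k'_h|.$$
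If it decreases, then $i=n-h$, and they force
$$k'_{h-1}>|\ell_h|>k_{h-1}>|\ell'_h|.$$
In either case $W'\to W$ goes from position $i$ to position $i+1$, and these inequalities complete the interlacing chain for $F'\subset F$. So the type is $(i,i+1)$. ∎

## 5 The classification

### 5.1 Proof of Theorem A and Corollary B

For non-resonant parameters, Theorem A follows from Lemma 2.2 and Theorem 3.3.

Now assume resonance. Then $\dim\mathcal K_0=r+[\mathrm{(I)}]$ by Proposition 4.4. Also $\eta_1=\eta_2=0$, since a type $(i,j)$ with $i>j$ has $\nu<\lambda$. By Theorem 3.3, there are three cases in which $\mathcal K^\circ\ne0$.

**Case 1: $r=1$ and $\dim\mathcal K^\circ=1$.** The space is spanned by $K_{\alpha,\beta}$. By Lemma 2.2 and (4.6), this kernel extends exactly when $\omega R_d$ vanishes at $\lambda$. For $u\notin\mathbb Z$ both factors are regular and non-zero. For $u\in\mathbb Z$, the order of $\omega$ is:

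| | $q$ even | $q$ odd |
|---|---|---|
| $\beta$ not polar | $0$ | $1$ |
| $\beta$ polar | $[u<0]$ | $[u<0]-1$ |

The order of $R_d$ is $[\text{type }(i,i)]$. Moreover, $u\ge0$ means $\lambda<\nu<-\ell_1$, which is type $(0,0)$. Adding the orders shows that $\omega R_d$ vanishes exactly under (II).

**Case 2: $\beta$ is polar and $\gamma_1=1$.** The space is spanned by the holomorphic family $\nabla K'$ of Lemma 3.4. If (I) fails, the parameters of $K'$ are not resonant. Then $K'$ extends, and so does $\nabla K'$.

If (I) holds, the parameters of $K'$ are resonant and of type $(0,0)$. By Case 1, $\operatorname{res}K'\ne0$ exactly when $q$ is odd. We have $\operatorname{res}\nabla K'=\nabla\operatorname{res}K'$. The operator $\nabla$ kills no non-zero kernel supported at $0$, since such a kernel is not $\mathfrak h$-finite. Thus $\nabla K'$ extends exactly under (III).

**Case 3: $p=1$ and (IV′) holds.** Resonance forces $n$ to be odd, so $q$ is even and $\omega$ has a simple zero. The elements of $\mathcal K^\circ$ are the directional derivatives of $K_{\alpha,\beta}$ in the $(s,u)$-plane.

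The derivative along the line $d=\text{const}$ has residue a non-zero multiple of $R_d(\lambda)$, by (4.6). The same holds for $\partial_uK_{\alpha,\beta}$, which is a non-zero multiple of $K^+$ at this point. Hence $\operatorname{res}$ has rank $1-[\text{type }(i,i)]$ on $\mathcal K^\circ$.

In either case its kernel is spanned by derivatives in directions transversal to that line. Such a derivative is the value of $K_{\alpha,\beta}$, divided by a local coordinate, along a transversal line. It therefore extends by Lemma 2.2. Thus $\dim\mathcal K=2+[\mathrm{(I)}]+[\text{type }(i,i)]$, as claimed.

It remains to prove the bound. Condition (III) requires $r=0$, and (IV) excludes the other three conditions. Under (IV′), conditions (I) and (II) exclude each other. So the dimension is at most $3$. It equals $3$ for resonant parameters of type $(i,i+1)$ with $i=\lfloor\frac{n-1}2\rfloor$ and $u+\varepsilon+q$ odd.

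Finally, the types $(n-1,0)$ and $(n-1,1)$ have $r=1$, whereas type $(n-2,0)$ has $r=0$. Together with the supports found in Section 3.3, this proves Corollary B. ∎

### 5.2 Proof of Theorem D

The distributions supported at $0$ form a sum of algebraic $M_H$-modules, and $\kappa|_{M_H}$ is non-trivial. Hence there are no twisted differential operators, and every twisted kernel on $U$ has zero residue.

The homogeneous extensions of such a kernel with the correct parity form a finite-dimensional affine space, on which the semisimple group $M_H$ has a fixed point. The $\mathfrak n_H$-derivatives of this extension are supported at $0$ and are $\kappa$-twisted, so they vanish. Thus restriction to $U$ is bijective.

We now repeat the proof of Lemma 3.1. Along $\sigma$, a twisted kernel is killed by the Lie algebra of $\mathcal L$, and is therefore $\mathcal L$-invariant. It also transforms by $\kappa$ under $\mathcal L(\mathbb R)$. These conditions are compatible exactly when it is supported where $\kappa$ is trivial on the stabilizer.

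The reductive parts of the stabilizers cover $\mathrm{SO}(p-1,q)$ for $b\ne0$, $\mathrm{SO}(p-1,q-1)$ for $b=0\ne a$, and $\mathrm{SO}(p-2,q-1)$ for $a=b=0$. The permitted support is thus $\{b=0\}$ for $q=1$, the origin for $p=2$, and empty otherwise.

In (3.1) we have $\kappa(m_t)=\operatorname{sgn}t$, which replaces $\alpha$ by $\alpha'$. So the multiplicity is $h^0(D_{\alpha'}\bar B)$ or $h^0(\bar A\bar B)$ in the two cases of the theorem, and zero in all others. Proposition 3.2, (3.2) and (3.3) give the stated values. ∎

### 5.3 Examples

*Proof of Corollary C.* Here $r=1$, and the sequences $\ell$ and $k$ leave no room for an additional entry below their first terms. So $(V,\lambda)$ can only have position $0$ or $n$, and $(W,\nu)$ only position $0$ or $n-1$. Conditions (I), (III) and (IV) never hold. For resonant parameters, type $(0,0)$ is equivalent to $u\in\mathbb N$. The claim now follows from Theorem A. ∎

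For $n=4$, consider the operators from $1$-forms on $X$ to $2$-forms on $Y$. The type is $(1,2)$ and $r=1$. The differential operators are spanned by $\omega\mapsto(d\omega)|_Y$ and $\omega\mapsto(*d\omega)|_Y$. Twisting both $\chi$ and $\psi$ by the sign character preserves these two operators and changes $\varepsilon$. For exactly one of the two twists there is a third, non-local operator. Multiplicity three thus already occurs for Maxwell potentials on compactified Minkowski space.
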